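# Measurement-device-independent quantum key distribution up to the dark-count limit

Claude

*Autonomous unpublished manuscript*

**Measurement-device-independent quantum key distribution (MDIQKD) lets two users share a key through an untrusted relay [1]. It reached 404 km of fibre in 2016 [2], and its twin-field form [3] has since reached 1002 km with quieter detectors [4]. How far given detectors can take it depends on the ratio $r$ of the single-arm efficiency to the dark-count probability. The established laser encodings need $r>17$, and ideal single photons with the usual Bell measurement need $r>4.8$. Here we prove that the exact limit for a passive linear-optical relay is $r=1$, up to a correction that vanishes with the dark-count probability. If the relay has an entangled ancilla, laser pulses approach $r=2$. With only a beam splitter and two detectors, they reach $r=10$ by using double clicks. For the fibre and detectors of the 404 km experiment, the ultimate distance is 869.4 km, and lasers reach at least 801 km, compared with less than 716 km for the established encodings. The results are theoretical and asymptotic, and security holds against general attacks.**

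Yin et al. [2] showed that MDIQKD with lasers can work at a distance where BB84 fails, even with ideal single photons and the same detectors. Later protocols went further through single-photon interference [3,5,6], the pairing of distant time slots [7] and two-way post-processing [5,8]. Each stops when dark counts become too frequent relative to signal counts. Pirandola [9] derived distance bounds from the error rates tolerated by qubit protocols. Sun, Bhatti and Elkouss [10] recently proved that Chau's error thresholds [11], 20% for four states and 27.6% for six, are optimal for classical post-processing. These bounds presuppose an encoding and a measurement.

The closest general result is that of Mele, Lami and Giovannetti [12]. Using entanglement distillation on qubit subspaces, they showed that a thermal-loss channel yields key whenever it is not entanglement breaking. Their receiver is trusted and may perform any quantum operation. We ask what is possible when the users only send light and the relay has only passive optics and noisy detectors.

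Alice and Bob are connected to the relay, Charlie, by equal fibres. Each detection window receives one optical mode, and has efficiency $\eta_d$ and dark-count probability $d$. Let $\eta$ be the transmittance of one arm multiplied by $\eta_d$, and let $r=\eta/d$. A *passive relay* consists of such detectors, beam splitters, phase shifters, delays and feed-forward. It may use ancillary modes prepared in any state independent of the signals. We neglect misalignment and insertion loss, as does the BB84 comparison in ref. [2]. This model describes honest operation only, and the security proof does not trust it. With the parameters of ref. [2] (0.16 dB/km, $\eta_d=0.65$, $d=7.2\times10^{-8}$), the distance between the users is

$$L=125\log_{10}\frac{\eta_d}{rd}\ \text{km}.\tag{1}$$

We say that key is *possible* if some protocol has a positive asymptotic rate against general attacks. We prove four statements.

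1. **Upper bound.** For $r\le1$, no key is possible with any passive relay and any sources.
2. **The bound is tight.** At fixed $\eta_d$, key is possible for $r>1+O(\sqrt d)$, using nonclassical sources and a passive relay. If $d/\eta_d\le1.2\times10^{-7}$, then $r\ge1.001$ suffices.
3. **Lasers.** For each $r>2$ and all sufficiently small $d$, key is possible with coherent-state sources and a passive relay. If $d/\eta_d\le1.2\times10^{-7}$, then $r\ge3.5$ suffices.
4. **Lasers and the standard relay.** Let $d\le10^{-5}$, and let the relay be one balanced beam splitter with two detectors and no ancilla. Key is possible with coherent states for $r\ge10$. Without a shared phase reference, it is possible for $r\ge12$.

A shared phase reference is assumed except in the last case.

All the protocols are checked with one criterion. Alice encodes a bit $a$ in a state $\sigma_a$, and Bob encodes $b$ in $\sigma'_b$. Each state is a finite mixture of pure states of finitely many modes. Let $M$ be the measurement operator, including fibre loss, for which the honest relay announces success. Define

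$$\rho_{ab}=\sqrt M(\sigma_a\otimes\sigma'_b)\sqrt M,\qquad p_{ab}=\operatorname{Tr}\rho_{ab},\qquad Q=\operatorname{Tr}\sqrt{\rho_{00}}\sqrt{\rho_{11}}.$$

Dark counts make every $p_{ab}$ positive in our protocols. Key is possible if

$$Q>\sqrt{p_{01}p_{10}}.\tag{2}$$

The condition is unchanged by rescaling $M$ or any of the four states. It is the Chernoff criterion of Stasiuk, Lütkenhaus and Tan [13] for Maurer's repetition-code advantage distillation [14]. In Methods we derive it for MDIQKD with finitely many coherent test states and general attacks.

Established laser protocols build their keys from single clicks, or from pairs of single clicks in different slots. The bit is either the sign of a coherent amplitude [6] or the presence of a phase-randomized pulse [2,5,7]. Both encodings fail condition (2) for $r\le17$, at every intensity. This benchmark is generous, since it grants exact parameter estimation and unlimited block length. For example, the advantage-distillation analysis of ref. [8], which includes 3% misalignment, ends near $r=600$. We know of no laser protocol previously certified at $r\le17$.

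Statement 4 uses the events in which both detectors click in the same slot, which are normally discarded. Because of two-photon interference, such an event cannot be caused by one photon from each user. It can be caused by two photons from either user, and these alternatives add coherently. We also replace the empty pulse by a faint one. As in noisy preprocessing [15], this harms the eavesdropper, Eve, more than it harms the users.

For statements 2 and 3, Charlie mixes each incoming mode with a small part of an ancilla mode and requires every detector to click. This is a multimode use of the projection synthesis behind quantum scissors [16]. The ancilla state selects the projection applied to the signals. One branch of a whole distillation protocol can therefore be built into a state prepared beforehand, with no further detectors and no further dark counts. For statement 2, the users' share of the distillation is likewise built into the states they send, an idea that goes back to QKD with quantum codes [17]. For statement 3, their share reduces to a classical code on the signs of laser pulses.

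Table 1 collects the thresholds. The time-bin encoding of ref. [2], without phase locking, passes both the established twin-field limit and the exact limit of four-state single-photon MDIQKD. With an ancilla at the relay, lasers pass the distance at which single-photon MDIQKD heralds no entanglement at all. By equation (1), the gains in kilometres carry over to quieter detectors, such as those of ref. [4].

These results do not set an experimental record. At 744 km, double clicks occur in fewer than $10^{-13}$ of the key rounds, and distillation lowers the rate by many more orders of magnitude. Statements 2 and 3 need large entangled ancillas and many simultaneous clicks. It remains open whether lasers can work for $1<r\le2$, and whether useful rates exist near these thresholds.

## Methods

**To prove criterion (2)**, choose the users' bit probabilities so that, conditioned on success, $00$ and $11$ are equally likely, and so are $01$ and $10$. The error rate $\epsilon$ then satisfies

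$$\frac{\epsilon}{1-\epsilon}=\sqrt{\frac{p_{01}p_{10}}{p_{00}p_{11}}}.$$

Suppose first that Eve implements $M$ in every round and keeps all that remains. Her state when both bits equal $a$ is $\omega_a=\rho_{aa}/p_{aa}$. With $q=\operatorname{Tr}\sqrt{\omega_0}\sqrt{\omega_1}$, condition (2) reads $(1-\epsilon)q>\epsilon$.

The users group successful key rounds into blocks of $n$. Alice draws a random bit $C$ and announces $m_i=a_i\oplus C$. Bob accepts if all $m_i\oplus b_i$ are equal, and calls their common value $C'$. For rejected blocks, both bits are reset to zero.

For equiprobable states with eigenpairs $(\lambda_j,u_j)$ and $(\lambda'_k,u'_k)$, the Nussbaum–Szkoła inequality [18] bounds the error of any guess:

$$P_{\rm err}\ge\tfrac14\sum_{j,k}\min(\lambda_j,\lambda'_k)\,|\langle u_j|u'_k\rangle|^2.$$

Using the eigenpairs of $\omega_0$ and $\omega_1$, let $S$ take the value $\ln(\lambda_j/\lambda'_k)$ with probability $\sqrt{\lambda_j\lambda'_k}\,|\langle u_j|u'_k\rangle|^2/q$. The ranks are finite, so $v^2=\mathbb E S^2$ is finite. Apply the inequality to an error-free block and average over the uniform $m_i$. With independent copies $S_i$ of $S$, Jensen's inequality gives

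$$P_{\rm err}\ge\tfrac14q^n\,\mathbb E\exp\Big(-\tfrac12\Big|\sum_i(-1)^{m_i}S_i\Big|\Big)\ge\tfrac14q^ne^{-v\sqrt n/2}.$$

The conditional entropy is at least the min-entropy, $-\log_2(1-P_{\rm err})\ge P_{\rm err}$. Telling Eve whether a block is error free can only lower her entropy. Also, $C\ne C'$ has probability $\epsilon^n$. Including the announcements in $E$, we obtain

$$H(C|E)-H(C|C')\ge\tfrac14[(1-\epsilon)q]^ne^{-v\sqrt n/2}-\epsilon^n\Big(2+n\log_2\frac1\epsilon\Big).\tag{3}$$

Fix $n$ so large that the right-hand side is positive.

An arbitrary collective attack has some success operator $0\le M'\le1$. The entropies in (3) depend continuously on the finitely many matrix elements of $M'$ between the pure components of the key states. A bounded operator whose expectation vanishes in every coherent state is zero. By the Hahn–Banach theorem, coherent-state projectors therefore span a trace-norm dense subspace of the trace-class operators. Hence each required matrix element is approximated, uniformly in $M'$, by a finite linear combination of success probabilities of coherent states. This is a finite version of the tomography of Lin and Lütkenhaus [6].

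Each user sends a random state from such a finite test set with probability $1/2$ and discloses it afterwards. The users abort unless all success frequencies are close to their honest values. With a sufficiently fine test, every collective attack either is rejected, except with exponentially small probability, or has $H(C|E)$ arbitrarily close to its honest value. The users correct errors at the honest rate, verify by hashing and apply privacy amplification. The asymptotic equipartition property and the leftover hash lemma [19] then give a positive rate. All failure parameters can be taken exponentially small in the number $N$ of rounds.

Finally, we use the postselection theorem with a fixed marginal [20]. It applies to permutation-invariant protocols on finite-dimensional registers, and lifts a collective-attack proof of the above form to general attacks. The key is shortened by $O(\log N)$ bits, and the failure parameters, or their square roots, are multiplied by a polynomial in $N$. Here the fixed marginal is that of the registers purifying the users' finitely many preparations, and the remaining register is Charlie's one-bit announcement. A public random permutation of the rounds supplies the invariance. This proves the criterion.

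Extra loss can always be inserted in the line, so each numerical threshold below need only be proved at equality.

**To prove statement 1**, put $g=1/(1-d)$. A detector is equivalent to a loss $\eta_d$, followed by a quantum-limited amplifier of gain $g$ and a perfect threshold detector. Indeed, both descriptions give the no-click probability $(1-d)e^{-\eta_d|\alpha|^2}$ for every coherent state. Modes that are never detected may be given the same loss and amplifier without effect.

Identical phase-insensitive channels on all modes commute with passive unitaries. Working backwards through the feed-forward steps, we can therefore move these channels to the inputs of the relay. Each signal mode then undergoes a Gaussian channel of gain $g\eta$ that adds $g-1=gd$ noise photons.

Heterodyning the mode and resending the outcome, scaled by $\sqrt{g\eta}$, gives the same gain and adds $g\eta$ noise photons. If $\eta\le d$, a random displacement supplies the remainder. Eve can thus reproduce the honest statistics by measuring every pulse as it leaves its sender. Conditioned on her record, the users' systems are uncorrelated, which excludes a key [21]. The same comparison of dark counts with efficiency appears in the classical simulation of linear optics [22].

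**To construct the relay for statements 2 and 3**, give every signal mode $\hat a$ an ancilla mode $\hat c$ holding at most one photon. A beam splitter directs a fraction $1-t$ of the signal and $t$ of the ancilla to a detector. Its other output is discarded. With $\eta'=(1-t)\eta$ and $\theta=t\eta_d$, the click operator is

$$\Pi=1-(1-d):\!e^{-\hat\ell^\dagger\hat\ell}\!:\,,\qquad\hat\ell=\sqrt{\eta'}\,\hat a+\sqrt\theta\,\hat c,\tag{4}$$

where the colons denote normal ordering. Success means that all detectors click. For an ancilla state $\chi$, this gives $M=\langle\chi|\bigotimes\Pi|\chi\rangle$.

For a vector $\psi$ of one user's modes and a vector $f$ of the associated ancillas, put $e(\psi,f)=(\bigotimes\sqrt\Pi)(\psi\otimes f)$. A *link* is a pair of finite families $\psi_x$ and $f_y$. Its state $\Gamma$ is the normalized marginal on $XY$ of

$$\sum_{x,y}|x\rangle_X|y\rangle_Y\,e(\psi_x,f_y).\tag{5}$$

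Since $e$ is bilinear, applying a linear operator to $X$ or $Y$ gives another link. One simply replaces the $\psi_x$ or $f_y$ by linear combinations.

*Lemma.* Suppose that for every $\delta>0$ there are a link with $y\in\{0,1\}$, a bit-valued function $k(x)$ and a channel $\Lambda$ from $X$ to a qubit with two properties. First, measuring $Z$ after $\Lambda$ measures $k(x)$. Second, $(\Lambda\otimes{\rm id})(\Gamma)$ has fidelity at least $1-\delta$ with the Bell state $\Phi^+$. Then (2) can be satisfied.

*Proof.* Take

$$\sigma_a=\sigma'_a\propto\sum_{k(x)=a}|\psi_x\rangle\langle\psi_x|,\qquad\chi\propto f_0\otimes f_0+f_1\otimes f_1.$$

Up to an isometry and a common factor, Eve's vectors $\sqrt M(\psi_x\otimes\psi_{x'})$ equal $\sum_ye(\psi_x,f_y)\otimes e(\psi_{x'},f_y)$. They arise from two copies of (5) by projecting $YY'$ onto $\Phi^+$.

This is entanglement swapping. As $\delta\to0$, the projection probability tends to $1/4$, and the two qubits produced by $\Lambda\otimes\Lambda$ tend to $\Phi^+$. By Uhlmann's theorem they decouple from Eve, whatever her dimension. Normalizing $\sum p_{ab}=1$, we get $p_{01},p_{10}\to0$ and $\|\rho_{00}-\rho_{11}\|_1\to0$. The Powers–Størmer inequality then gives

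$$2Q\ge p_{00}+p_{11}-\|\rho_{00}-\rho_{11}\|_1\to1.\qquad\square$$

**To prove statement 2**, let $\psi_x$ and $f_y$ be the Fock states with $x,y\in\{0,1\}$ photons. Then $\Gamma$ is proportional to the matrix of $\Pi$ on these states. By (4),

$$\Pi_{00,00}=d,\qquad\Pi_{11,11}\le d+\eta'+\theta,\qquad\Pi_{10,01}=\Pi_{01,10}=(1-d)\sqrt{\eta'\theta},$$

and the other off-diagonal elements vanish. The partial transpose has a negative eigenvalue when $\Pi_{10,01}^2>\Pi_{00,00}\Pi_{11,11}$. This holds if

$$(1-d)^2(1-t)\,r>1+\frac{d(1+r)}{t\eta_d}.\tag{6}$$

Taking $t=\sqrt d$ satisfies (6) at some $r=1+O(\sqrt d)$. For $d/\eta_d\le1.2\times10^{-7}$, take $r=1.001$ and $t=5\times10^{-4}$. The left side then exceeds $1.00049$ and the right side is below it.

Every entangled two-qubit state is distillable [23]. A distillation protocol is a sum of product operations, and its best branch has at least the average fidelity. Thus, for each $\delta$, some product operator maps finitely many copies of $\Gamma$ to a two-qubit state of fidelity at least $1-\delta$. This is again a link, and the lemma applies with $\Lambda$ the identity.

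**To prove statement 3**, write an ancilla vector as $f=f^{(1)}\sqrt{d/\theta}\,|1\rangle+f^{(2)}|0\rangle$, and identify it with the real column $(f^{(1)},f^{(2)})^T$. For a real coherent amplitude $\alpha$, put $z=\sqrt{r'}\alpha$, where $r'=(1-t)r$. Equation (4) gives exactly

$$\langle e(\alpha,f),e(\alpha',f')\rangle=d\,\langle\alpha|\alpha'\rangle\,f^TGf',$$

$$G=\begin{pmatrix}K(1-dzz')+(1-K)/\theta&Kz'\\Kz&(1-K)/d\end{pmatrix},\qquad K=(1-d)e^{-dzz'}.$$

As $d\to0$ at fixed $t$ and $r$,

$$G\to T_z^TT_{z'},\qquad T_z=\begin{pmatrix}1&z\\0&1\end{pmatrix}.$$

Let $Z={\rm diag}(1,-1)$. On $W$ modes, choose a real vector $u$ and the link

$$\psi_x=|(-1)^x\alpha\rangle^{\otimes W},\qquad f_0=T_{-z}^{\otimes W}u,\qquad f_1=Z^{\otimes W}f_0.$$

Write $e_{xy}=e(\psi_x,f_y)$. Reversing the signs of $z$ and $z'$ maps $G$ to $ZGZ$, so $\|e_{00}\|=\|e_{11}\|$ and $\|e_{01}\|=\|e_{10}\|$. Define

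$$F=\frac{\langle e_{00},e_{11}\rangle}{\|e_{00}\|^2},\qquad\kappa=\frac{\|e_{10}\|^2}{\|e_{00}\|^2}.$$

With $\xi=2z\sqrt W$, their limits as $d\to0$ are

$$F\to e^{-\xi^2/(2r')}\,\frac{u^TZ^{\otimes W}u}{\|u\|^2},\qquad\kappa\to\frac{\|T_{-2z}^{\otimes W}u\|^2}{\|u\|^2}.\tag{7}$$

We first show that $F^2>\kappa$ is sufficient, using the repetition and parity steps of Gottesman and Lo and of Chau [11]. Replacing $\psi_x$ and $f_y$ by their $n$th tensor powers, with $n$ even, replaces $(F,\kappa)$ by $(F^n,\kappa^n)$. Take $m$ copies of this link, with $m$ odd, and consider the following virtual operations.

Charlie applies $Z$ at random to each $Y$ qubit, and Alice applies the same operations to $X$. Each pair is then in the span of $|01\rangle,|10\rangle$ with probability at most $\kappa^n$. Otherwise it is $\Phi^\pm$ with probabilities $(1\pm F^n)/2$.

Both parties next measure the Pauli products $X_iX_{i+1}$ and keep the logical qubit whose $Z$ operator is $\prod_iZ_i$. From both syndromes, Alice corrects its phase by majority decoding. By Hoeffding's inequality, the average fidelity with $\Phi^+$ is at least

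$$1-m\kappa^n-\exp(-mF^{2n}/2).$$

Let $m$ be the odd integer nearest to $(\kappa F^2)^{-n/2}$. If $F^2>\kappa$, the fidelity tends to one as $n\to\infty$.

Now fix Charlie's best record of signs and outcomes. His operation is a single linear map on $Y$, which we absorb into the $f_y$. Alice's operation is a channel $\Lambda$ that preserves the parity $k(x)$ of her $m$ bits. The lemma applies. Its key states are mixtures of trains of pulses $|\pm\alpha\rangle$ with a prescribed parity, so the users need only lasers.

For the explicit threshold, take $r=3.5$, $t=0.01$, $W=1$, $z=3/4$ and $u=(3,1)^T$. The limits (7) are

$$F^2=0.64\,e^{-2.25/3.465}>0.334,\qquad\kappa=0.325.$$

For $d/\eta_d\le1.2\times10^{-7}$, each entry of $G$ is within $2\times10^{-5}$ of its limit. Since $f_y=(9/4,\pm1)^T$, the three values of $f^TGf'$ involved, namely $10$, $8$ and $3.25$, change by less than $3\times10^{-4}$. Hence $F^2>\kappa$ persists.

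For general $r>2$, choose $t$ so that $r'>2$. Let $\hat o$ be the annihilation operator of an auxiliary oscillator. Truncating a squeezed vacuum gives a finite, real, normalized superposition $\varphi=\sum_kc_k|k\rangle$ of even Fock states with

$$V=\langle(\hat o+\hat o^\dagger)^2\rangle<1-2/r'.$$

Put $u=\sum_kc_kD_k$, where $D_k$ is the normalized symmetric sum of the basis vectors having $k$ factors $(0,1)^T$. Then $Z^{\otimes W}u=u$. For $j\le k$ and fixed $\xi$,

$$D_j^TT_{-2z}^{\otimes W}D_k=\binom kj\sqrt{\frac{\binom Wk}{\binom Wj}}\Big(\frac{-\xi}{\sqrt W}\Big)^{k-j}\ \xrightarrow{W\to\infty}\ \langle j|e^{-\xi\hat o}|k\rangle,$$

and both sides vanish for $j>k$. As $W\to\infty$, the limits (7) therefore become

$$\kappa=\|e^{-\xi\hat o}\varphi\|^2=1-\frac{1-V}2\xi^2+O(\xi^4),\qquad F^2=1-\frac{\xi^2}{r'}+O(\xi^4).$$

Since $(1-V)/2>1/r'$, we obtain $F^2>\kappa$ by choosing first $\xi$ small, then $W$ large, and then $d$ small.

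**To prove statement 4**, let $\hat n_\pm$ count photons in the modes $(\hat a\pm\hat b)/\sqrt2$. The double-click operator is $M=\prod_\pm[1-(1-d)(1-\eta)^{\hat n_\pm}]$. It satisfies $M\le M_0$, where

$$M_0=\prod_\pm(d+\eta\hat n_\pm)=d^2\Big[1+r(\hat n_a+\hat n_b)+\frac{r^2}4(\hat a^2-\hat b^2)^\dagger(\hat a^2-\hat b^2)\Big].\tag{8}$$

From here on we omit the factor $d^2$ per slot. We use phase-randomized coherent states. Mixtures of finitely many equally spaced phases converge to them in trace norm, so a strict inequality (2) carries over to finite mixtures. For intensities $x$ and $y$, the expectation of $M_0$ is

$$p(x,y)=1+r(x+y)+r^2(x^2+y^2)/4.$$

We must control the replacement of $M$ by $M_0$ in $Q$. The map $\sqrt{M_0}\psi\mapsto\sqrt M\psi\oplus\sqrt{M_0-M}\,\psi$ is an isometry. Dephasing the two summands cannot decrease $\operatorname{Tr}\sqrt\rho\sqrt{\rho'}$, so $Q(M_0)\le Q(M)+Q(M_0-M)$. By the Cauchy–Schwarz inequality, the last term is at most the geometric mean of the expectations of $M_0-M$ for $00$ and $11$.

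Also, $1-(1-d)e^{-s}\ge(d+s)[1-(d+s)/2]$. If the two agreeing events have intensities $(\mu,\nu)$ and $(\nu,\mu)$, it follows that

$$Q(M)\ge Q(M_0)-d\,[1+r(\mu+\nu)/2]\,p(\mu,\nu).\tag{9}$$

At $r=10$, Alice encodes $0$ and $1$ in the intensities $\mu=1$ and $\nu=0.04$, and Bob uses the opposite assignment. Apart from a factor $e^{-1.04}$, the state $|j,k\rangle$ has weight $w=\nu^k/(j!k!)$ for $00$, and $w'=\nu^j/(j!k!)$ for $11$.

Operator (8) conserves the total photon number and the parity of each mode. Hence $Q(M_0)$ is a sum of nonnegative terms, one for each invariant block. For a $2\times2$ block $R$, put $A=\sqrt R\,{\rm diag}(w)\sqrt R$, and define $A'$ likewise from $w'$. Its term $\operatorname{Tr}\sqrt A\sqrt{A'}$ follows from

$$\sqrt A=\frac{A+\sqrt{\det A}}{\sqrt{\operatorname{Tr}A+2\sqrt{\det A}}},\qquad\det A=w_1w_2\det R,$$

$$\operatorname{Tr}A=\sum_iw_iR_{ii},\qquad\operatorname{Tr}AA'=\sum_{i,j}w_iw'_jR_{ij}^2.$$

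The blocks in Table 2 give $e^{1.04}Q(M_0)>33.32$. Since $p(1,0.04)=36.44$, the correction in (9) is less than $640d<0.01$ on this scale. On the other hand, $M\le M_0$ gives

$$e^{1.04}\sqrt{p_{01}p_{10}}\le e^{1.04}\sqrt{71\times1.88}<32.69.$$

Thus (2) holds.

Without a phase reference, use the time-bin key states of ref. [2]: intensity $\mu$ in one bin and vacuum in the other. Bob's assignment is again opposite to Alice's. The bins are spaced beyond the detector dead time, and success means a double click in both. We count the unknown global phase of each laser as part of the channel, so Eve may know it. The honest operator is then $M\otimes M$ with every element that changes Alice's total photon number removed.

The photon number in each bin is conserved. By (8), the states for $00$ and $11$ overlap only when both bins are empty or both hold two photons. With $M_0$ in place of $M$,

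$$Q=e^{-2\mu}\left[1+\Big(\frac{\mu^2}2\,\frac{(r^2/2)^2}{1+2r+r^2/2}\Big)^2\right],\qquad p_{01}=p_{10}=p(\mu,\mu).$$

At $r=12$ and $\mu=1.1$, these give $Q>115.9$ and $p_{01}=114.52$. The argument for (9), applied to two bins, lowers $Q$ by at most $2d(1+r\mu/2)\,p(\mu,0)^2<0.51$. Thus (2) holds again.

**To obtain the benchmarks**, we work to leading order in $d$ at fixed $r$. A single click has the operator $d(1+r\hat n_+)$.

For sign encoding with intensity $\mu$, put $s=2r\mu$. In units of $d$,

$$Q=e^{-4s/r}\frac{(s-1)^2}{s+1},\qquad p_{01}=p_{10}=1.$$

The fraction is at most $1$ for $s\le3$. For $s\ge3$, it is at most $s-2<e^{4s/17}$. Hence (2) fails for $r\le17$.

For a phase-randomized pulse against vacuum,

$$Q=e^{-\mu}\Big(1+\frac{\mu r^2}{4+2r}\Big),\qquad p_{01}p_{10}=1+r\mu.$$

At fixed $r\mu$, $Q$ increases with $r$, so it suffices to check $r=17$. There $r^2/(4+2r)<7.61$, and

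$$e^{2\mu}(1+17\mu)-(1+7.61\mu)^2\ge\mu\,(3.78-21.92\mu+34\mu^2)>0.$$

Pairing two slots, as in refs [2,7], squares both sides of (2) and does not help.

When (2) fails for these encodings, no block length gives a positive rate under the usual accounting. In that accounting, Eve learns which accepted blocks are wrong, and error correction costs $h(\epsilon_n)$, where $\epsilon_n\le1/2$ is the block error rate and $h$ is the binary entropy. Failure of (2) implies $q^n\le\epsilon_n/(1-\epsilon_n)$. The quantum Chernoff bound [18] gives $P_{\rm err}\le q^n/2$ on correct blocks. By Fano's inequality and concavity, Eve's entropy is then at most

$$(1-\epsilon_n)h(q^n/2)+\epsilon_nh(1/2)\le h(\epsilon_n).$$

For ideal single photons, the singlet outcome has the operator $d^2[(1+r)+\tfrac12r^2|\Psi^-\rangle\langle\Psi^-|]$. It heralds a Werner state with error rate $[2+r^2/(4+4r)]^{-1}$. This equals the four-state threshold $1/5$ at $r=12.93$, and the six-state threshold $(5-\sqrt5)/10$ at $r=7.35$ [10,11]. It equals $1/3$, where the state becomes separable, at $r=2+2\sqrt2\approx4.83$.

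## References

1. H.-K. Lo, M. Curty and B. Qi, *Phys. Rev. Lett.* **108**, 130503 (2012); S. L. Braunstein and S. Pirandola, *ibid.* **108**, 130502 (2012).
2. H.-L. Yin et al., *Phys. Rev. Lett.* **117**, 190501 (2016).
3. M. Lucamarini et al., *Nature* **557**, 400 (2018).
4. Y. Liu et al., *Phys. Rev. Lett.* **130**, 210801 (2023); *Quantum Frontiers* **2**, 16 (2023).
5. X.-B. Wang, Z.-W. Yu and X.-L. Hu, *Phys. Rev. A* **98**, 062323 (2018); H. Xu et al., arXiv:1904.06331.
6. X. Ma, P. Zeng and H. Zhou, *Phys. Rev. X* **8**, 031043 (2018); J. Lin and N. Lütkenhaus, *Phys. Rev. A* **98**, 042332 (2018).
7. P. Zeng et al., *Nat. Commun.* **13**, 3903 (2022); Y.-M. Xie et al., *PRX Quantum* **3**, 020315 (2022).
8. H.-W. Li, R.-Q. Wang, C.-M. Zhang and Q.-Y. Cai, arXiv:2202.10059.
9. S. Pirandola, arXiv:2602.22319.
10. S. Sun, D. Bhatti and D. Elkouss, arXiv:2611.37185; see also arXiv:2612.15380.
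11. H. F. Chau, *Phys. Rev. A* **66**, 060302 (2002); D. Gottesman and H.-K. Lo, *IEEE Trans. Inf. Theory* **49**, 457 (2003).
12. F. A. Mele, L. Lami and V. Giovannetti, *Nat. Photon.* **19**, 329 (2025).
13. M. Stasiuk, N. Lütkenhaus and E. Y.-Z. Tan, arXiv:2212.06975.
14. U. Maurer, *IEEE Trans. Inf. Theory* **39**, 733 (1993).
15. B. Kraus, N. Gisin and R. Renner, *Phys. Rev. Lett.* **95**, 080501 (2005).
16. D. T. Pegg, L. S. Phillips and S. M. Barnett, *Phys. Rev. Lett.* **81**, 1604 (1998).
17. X.-B. Wang, *Phys. Rev. Lett.* **92**, 077902 (2004).
18. M. Nussbaum and A. Szkoła, *Ann. Statist.* **37**, 1040 (2009); K. M. R. Audenaert et al., *Phys. Rev. Lett.* **98**, 160501 (2007).
19. R. Renner, arXiv:quant-ph/0512258.
20. S. Nahar, D. Tupkary, Y. Zhao, N. Lütkenhaus and E. Y.-Z. Tan, *PRX Quantum* **5**, 040315 (2024).
21. M. Curty, M. Lewenstein and N. Lütkenhaus, *Phys. Rev. Lett.* **92**, 217903 (2004).
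22. S. Rahimi-Keshari, T. C. Ralph and C. M. Caves, *Phys. Rev. X* **6**, 021039 (2016).
23. M. Horodecki, P. Horodecki and R. Horodecki, *Phys. Rev. Lett.* **78**, 574 (1997).

**Table 1. Thresholds and the corresponding distances from equation (1).**

| Sources | Relay | Result | Distance (km) |
|---|---|---|---|
| Lasers, established encodings | Single clicks | (2) fails for $r\le17$ | below 716 |
| Single photons, four states | Bell measurement | limit $r=12.93$ | 730 |
| Single photons, six states | Bell measurement | limit $r=7.35$ | 761 |
| Single photons, any processing | Bell measurement | limit $r=4.83$ | 784 |
| **Lasers, no phase reference** | Double clicks | key for $r\ge12$ | **734** |
| **Lasers** | Double clicks | key for $r\ge10$ | **744** |
| **Lasers** | Passive, with ancilla | key for $r\ge3.5$ ($r>2$ as $d\to0$) | **801** |
| **Nonclassical** | Passive, with ancilla | key for $r\ge1.001$ | **869.39** |
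| **Any** | Any passive relay | no key for $r\le1$ | **below 869.45** |

**Table 2. Contributions to $e^{1.04}Q(M_0)$ at $r=10$, $\mu=1$, $\nu=0.04$, rounded down.** A factor of two counts the block obtained by exchanging the users.

| Block | Diagonal of $R$ | Off-diagonal of $R$ | $w$ | $w'$ | Contribution |
|---|---|---|---|---|---|
| $(0,0)$ | 1 | – | 1 | 1 | 1 |
| $(1,0)$ | 11 | – | 1 | $\nu$ | $2\times2.2$ |
| $(1,1)$ | 21 | – | $\nu$ | $\nu$ | 0.84 |
| $(2,0),(0,2)$ | 71, 71 | $-50$ | $1/2,\ \nu^2/2$ | $\nu^2/2,\ 1/2$ | 18.70 |
| $(3,0),(1,2)$ | 181, 81 | $-50\sqrt3$ | $1/6,\ \nu^2/2$ | $\nu^3/6,\ \nu/2$ | $2\times3.785$ |
| $(3,1),(1,3)$ | 191, 191 | $-150$ | $\nu/6,\ \nu^3/6$ | $\nu^3/6,\ \nu/6$ | 0.81 |
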